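\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\dlc}{\delta^{\mathrm{lc}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\conv}{conv}

\title[Log discrepancies in toric Mori contractions]{On the Optimal Bound for Log Discrepancies in Toric Mori Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alexeev and Borisov proved that the base of an $\eps$-log terminal toric Mori fiber space is $\delta$-log terminal. For relative dimension $m\ge2$ and $\eps=1/q$ we compute the optimal $\delta$ exactly, for all but finitely many pairs $(m,q)$. This includes terminal Mori fiber spaces of large relative dimension. For arbitrary real $\eps$ we give upper and lower bounds which, for most $\eps$, agree up to a factor $1+O(\eps^2)$, uniformly in $m$.
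\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the best constant in the following statement.

\begin{Conjecture}[M\textsuperscript{c}Kernan]
Given $m$, $n$ and $\eps>0$, there is $\delta>0$ with this property: if $X\to Y$ is a Mori fiber space of relative dimension $m$ over a base of dimension $n$, and $X$ is $\bQ$-factorial and $\eps$-log terminal, then $Y$ is $\delta$-log terminal.
\end{Conjecture}

Alexeev and Borisov \cite{AB} proved the toric case and asked how $\delta$ depends on $\eps$. Birkar and Y.~Chen \cite{BC} treated more general toric fibrations, and Birkar \cite{Bi} proved the conjecture in full, with $\delta$ independent of $n$. For $m=1$ the optimal constant in Shokurov's version for pairs is known \cite{HJL,Ch1}. For toric Fano contractions of any relative dimension, B.~Chen \cite{Ch2} proved the bound
$$\mld(Y)\ge \frac{\eps^{2^m}}{2^{2^m-1}\prod_{i=1}^m i^{2^i}},$$
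and showed that the exponent is optimal for the related problem of fiber multiplicities. The same exponent occurs in the non-toric estimates of \cite{BDY}.

As in \cite{AB}, $\mld$ is the infimum of the log discrepancies of exceptional divisors. A variety is \emph{$\eps$-lt} if $\mld>\eps$ and \emph{$\eps$-lc} if $\mld\ge\eps$; thus $1$-lt means terminal. For $0<\eps\le1$, let $\delta_m(\eps)$ be the infimum of $\mld(Y)$ over all toric Mori fiber spaces $X\to Y$ of relative dimension $m$ with $X$ $\bQ$-factorial and $\eps$-lt, and $\dim Y\ge2$. Define $\dlc_m(\eps)$ in the same way using $\eps$-lc varieties $X$. We write
$$Q=1/\eps,\qquad u_1=Q,\qquad u_{j+1}=u_j(u_j+1).$$
For $\eps=1$ this sequence is $1,2,6,42,1806,\dots$

\medskip

Our main result is an exact formula.

\begin{Theorem}\label{thm:main}
Let $m\ge2$ and $\eps=1/q$, where $q$ is a positive integer. Put
$$u=u_m,\quad P=\Bigl(2-\frac1q\Bigr)u+1,\quad a_j=\frac u{u_j+1},\quad F=\sum_{j=1}^{m-1}\frac{a_j}{a_j+\dots+a_{m-1}}.$$
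Then for all but finitely many pairs $(m,q)$,
$$\delta_m(1/q)=\frac{P-F}{uP^2}.$$
The inequality $\le$ holds for all pairs.
\end{Theorem}

In particular, the optimal constant for terminal toric Mori fiber spaces is determined for all large $m$, and it is asymptotic to $1/u_m^2$. The $\eps$-lc version is much easier. We deduce it from Minkowski's theorem and an inequality of Averkov--Kr\"umpelmann--Nill \cite{AKN} and Zou \cite{Zo}.

\begin{Theorem}\label{thm:lc}
For all positive integers $m$ and $q$ one has $\dlc_m(1/q)=1/(2u_m^2)$, except that $\dlc_2(1)=1/9$. These values are attained with $Y$ of any dimension $n\ge2$.
\end{Theorem}

For other values of $\eps$, Theorem~\ref{thm:lc} determines $\dlc_m(\eps)$ only up to a factor which is doubly exponential in $m$. To close this gap one needs a different recursion. Put
$$Q_1=Q,\qquad Q_{j+1}=Q_j(\fl{Q_j}+1),\qquad \Psi_m(Q)=Q\,(Q_m+\fl{Q_m})\prod_{j<m}(Q_j+1),$$
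and let $\{\cdot\}$ denote the fractional part.

\begin{Theorem}\label{thm:real}
There is an absolute constant $C$ such that the following hold for all $m\ge2$ and all real $0<\eps\le1$.
\begin{enumerate}
\item $\Psi_m(1/\eps)\le 1/\dlc_m(\eps)\le\Psi_m(1/\eps+C\eps)$.
\item If $\{Q_j\}<1-C/Q_j$ for all $j$, then $\dlc_m(\eps)\Psi_m(1/\eps)=1+O(\eps^2)$, uniformly in $m$. The $Q\in[n,n+1)$ violating this condition have measure $O(1/n)$.
\item If $\{1/\eps\}<1-C\eps$, then for fixed $m$,
$$\dlc_m(\eps)=\frac{\eps^{2^m}}2\Bigl(1-\bigl(2^{m-1}-(2^{m-1}-1)\{1/\eps\}\bigr)\eps+O_m(\eps^2)\Bigr).$$
\end{enumerate}
\end{Theorem}

Several ingredients come from earlier work. The sequence $u_j$ was used for $\frac1q$-lc toric Fano varieties by Ambro \cite{Am}. The product-sum inequalities \eqref{eq:PS} are due to Averkov \cite{Av} and, for general $q$, to Zou \cite{Zo}. We exploit them by the majorization method of Soundararajan \cite{So}. For $q=1$, the general fiber of our extremal example is Kasprzyk's terminal weighted projective space $\mathbb P(1,1,a_{m-1},\dots,a_1)$ from \cite{Ka}.

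\section{Proofs of the main results}

We work over $\mathbb C$ and use \cite{Fu} for toric geometry. For a $\bQ$-factorial toric variety $X$, let $\ell_X$ be the function on the support of its fan which is linear on each cone and equals $1$ at the primitive generators of the rays.

\begin{Fact}
The log discrepancy of the divisor given by a primitive lattice point $p$ is $\ell_X(p)$. For $\eps\le1$, the variety $X$ is $\eps$-lc iff $\ell_X\ge\eps$ at all nonzero lattice points of the support. It is $\eps$-lt iff $\ell_X>\eps$ at all such points other than the generators of the rays.
\end{Fact}

\begin{Fact}[{\cite[\S2]{AB}}]\label{fact:fan}
Let $X\to Y$ be a $\bQ$-factorial toric Mori fiber space of relative dimension $m$. The map $\phi\colon N_X\to N_Y$ is surjective, and its kernel contains exactly $m+1$ generators of rays. They are the vertices of an $m$-simplex with $0$ in its relative interior. Every ray of $Y$ is the image of a ray of $X$. Also, since $-K_X$ is ample over $Y$, the function $\ell_X$ is convex over each cone of $Y$.
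\end{Fact}

\begin{Fact}\label{fact:cube}
Let a lattice in $\bR^d$ have covolume $1/D$ and no nonzero point in $(-1,1)^d$. Then $D\le1$, by Minkowski's theorem. If $0<\lambda\le1$ and $(1+\lambda)D>1$, then every open box with sides $1+\lambda,2,\dots,2$ contains a lattice point. Indeed, a unit cube and a box with sides $\lambda,1,\dots,1$ have images of measure $D$ and $\lambda D$ in the quotient torus, so these images always meet.
\end{Fact}

Let $\Lambda$ be a lattice of rank $d$. A \emph{$Q$-simplex} is a $d$-simplex
$$T=\conv(v_1/Q,\dots,v_d/Q,A),\qquad v_i\in\Lambda,\quad A\in\Lambda_\bR,$$
such that $\sum x_iv_i+\sigma A=0$ with $x_1\ge\dots\ge x_d>0$, $\sigma\ge0$ and $Q\sum x_i+\sigma=1$. Let $y_i$ be the linear form equal to $1$ on the facet opposite to $v_i/Q$, and put $\bar y=\sum x_iy_i$. The barycentric coordinates on $T$ are $Qx_i(1-y_i)$ and $\sigma+Q\bar y$.

We call $T$ \emph{free} if $\lambda T\cap\Lambda=\{0\}$ for all $0<\lambda<1$. In this case
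\begin{equation}\label{eq:free}
\text{no nonzero lattice point has }\bar y\ge0\text{ and }y_1,\dots,y_d<1.
\end{equation}
So Fact~\ref{fact:cube} applies in the coordinates $y_i$, and we call $D$ the \emph{density} of $T$.

We call $T$ \emph{fibered} if $\sigma=0$, and then we denote its dimension by $m+1$. For a fibered simplex, \eqref{eq:free} is equivalent to freeness. Let $k\colon\Lambda\to\bZ$ be the surjection with $k(v_i)=0$ and $k(A)>0$. Put $\delta(T)=1/(Qk(A))$, so that $\bar y=\delta(T)k$. We say that $T$ is \emph{strict} if its base $T\cap\{k=0\}$ contains no lattice points except $0$ and, when $Q=1$, the $v_i$.

\begin{Proposition}\label{prop:reduce}
The number $\dlc_m(1/Q)$ is the infimum of $\delta(T)$ over free fibered $Q$-simplices of dimension $m+1$, and $\delta_m(1/Q)$ is the infimum over those that are also strict. If $T$ is free and fibered and $QA\in\Lambda$, then for each $n\ge2$ there is an $\eps$-lc example with $\dim Y=n$ and $\mld(Y)\le\delta(T)$.
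\end{Proposition}

\begin{proof}
Given $X\to Y$, let $b$ be a nonzero lattice point minimizing $\ell_Y$, and put $\delta=\ell_Y(b)\le\mld(Y)$. Write $b$ as a nonnegative combination of the generators of a cone, and lift these to rays of $X$. By Fact~\ref{fact:fan} we get a real point $v$ with $\phi(v)=b$ and $\ell_X(v)\le\delta$. Take $\Lambda=\phi^{-1}(\bZ b)$, the generators $v_i\in\ker\phi$, and $A=\eps v/\delta$. Then $\delta(T)=\delta$ and $\ell_X\le\eps$ on $T$. So $T$ is free if $X$ is $\eps$-lc, and is also strict if $X$ is $\eps$-lt.

Conversely, let $T$ be free and fibered. Shrinking its base, we may assume that the $v_i$ are primitive. Choose $n\ge2$ and $v\in\Lambda\cap nQT$ with $r=k(v)>0$, and put
$$N_X=(\Lambda\oplus\bZ^n)/\bZ(v-e_1-\dots-e_n).$$
The cones spanned by the $e_i$ and proper subsets of $\{v_1,\dots,v_{m+1}\}$ define a $\bQ$-factorial Mori fiber space over the quotient $Y$ of type $\frac1r(1,\dots,1)$, and $\mld(Y)\le n/r$. Every lattice point of the support is $p+\sum b_ie_i$ with $p\in\Lambda$, $k(p)\ge0$ and $b_i\in\bZ_{\ge0}$. The value of $\ell_X$ there is $\ell_X(p)+\sum b_i$. Moreover
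$$\Lambda_\bR\cap\{\ell_X\le\eps\}=\conv\bigl(v_1/Q,\dots,v_{m+1}/Q,v/(nQ)\bigr)\subset T.$$
Hence $X$ is $\eps$-lc. It is $\eps$-lt if $T$ is strict and $v/(nQ)$ is interior to $T$. Now let $v/(nQ)$ tend to $A$ or, for the last statement, take $v=nQA$.
\end{proof}

Our strategy is as follows. Minkowski's theorem bounds $\delta(T)$ in terms of the weights $x_i$. When $\delta(T)$ is nearly minimal, we slice off the largest weight and use induction on the dimension. This gives Theorem~\ref{thm:real}, and it identifies the base of $T$ in Theorem~\ref{thm:main}. The last step is to find the highest possible apex over that base.

\medskip

Let $x_1\ge\dots\ge x_d>0$ be a sequence whose remainders $r_j=1/Q-x_1-\dots-x_j$ are positive. For $z\in\bZ^d$ write $|z|=\sum z_i$, a signed sum, and
$$y_i(z)=z_i/x_i-Q|z|.$$
We call the sequence \emph{admissible} if $\max_iy_i(z)\ge1$ whenever $|z|\ge1$, and \emph{strictly admissible} if this maximum is always $>1$.

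In a $Q$-simplex, the point $-\sum z_iv_i$ has coordinates $y_i(z)$, and $\bar y=\sigma|z|$ there. So the first $j$ weights of a free $Q$-simplex are admissible, provided $r_j>0$. If the simplex is also fibered and strict, then $x_1,\dots,x_{m-1}$ is strictly admissible, because a point with $y_m,y_{m+1}<1$ is not a vertex. Conversely, an admissible sequence defines a free $Q$-simplex in $\bZ^d$ with $v_i=-e_i$ and $\sigma=Qr_d$. Indeed, an interior lattice point has $|z|\ge0$ and all $y_i<1$. So $|z|=0$ and all $z_i\le0$, that is, $z=0$.

Computing the density for the first $j$ terms of an admissible sequence, we get
\begin{equation}\label{eq:PS}
D_j:=\frac{x_1\cdots x_j}{Qr_j}\le1.
\end{equation}
Equality holds throughout for $\xi_j=1/(u_j+1)$, whose remainders are $1/u_{j+1}$. Put
\begin{equation}\label{eq:U}
U_j=\frac Q{r_jx_1\cdots x_j},\qquad f_j=\frac{U_j}{u_{j+1}^2};\qquad\text{then}\quad U_j=U_{j-1}^2D_j\Bigl(1+\frac{r_j}{x_j}\Bigr)^2.
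\end{equation}

For a free fibered $T$, let $g$ be the index of $\bZ v_1+\dots+\bZ v_m$ in $\ker k$. The normalized volume of $T$ is $gk(A)/(Q^{m+1}x_{m+1})$, and $D$ is this number times $\prod(Qx_i)$. Since $r_{m-1}=x_m+x_{m+1}$, we obtain
\begin{equation}\label{eq:Mink}
\frac1{\delta(T)}=\frac{DQ}{g\,x_1\cdots x_m}=\frac Dg\cdot\frac{r_{m-1}}{x_m}\,U_{m-1}\le\frac{2D}gU_{m-1}.
\end{equation}

We first treat the $\eps$-lc case with $Q$ an integer. It needs the following construction.

\begin{Example}\label{ex:tower}
Let $Q\ge1$ be real and $L=\fl Q$. In the $(x,k)$-plane consider the triangle
$$k\ge0,\qquad Lx+k\le1,\qquad -Qx-(Q-1)k/L\le1.$$
A nonzero integral point with $k\ge0$ and $Lx+k\le0$ has $-Qx-(Q-1)k/L\ge-x\ge1$. So the triangle with the same apex and with base $[-1/Q,1/Q]$ is a free fibered $Q$-simplex. It has $k(A)=Q+L$.

Next let $T'$ be a free fibered $Q(L+1)$-simplex in $\Lambda'$. In $\bZ\oplus\Lambda'$ put
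$$v_1=(-1,0),\qquad v_{i+1}=(L,v_i'),\qquad A=(1,(Q+1)A').$$
The resulting $Q$-simplex lies between the levels $-1$ and $1$, and meets the level $0$ in $T'$. So it is free. By induction we get a free fibered $T$ with $1/\delta(T)=\Psi_m(Q)$. If $Q$ is an integer, then $\Psi_m(Q)=2u_m^2$ and $QA\in\Lambda$.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
We use the following result of \cite{AKN} and \cite[\S3]{Zo}. Let $S$ be a lattice $m$-simplex with primitive vertices such that $0$ is the only interior lattice point of $\frac1qS$. Then the product of the $m$ largest barycentric coordinates of $0$ is at least $q^{m+1}/(2u_m^2)$, except for $(m,q)=(2,1)$, where it is at least $1/9$. (The case $m=1$ is trivial.) For $S=\conv(v_i)$ these coordinates are $qx_i$, so \eqref{eq:Mink} gives the lower bounds.

They are attained by Proposition~\ref{prop:reduce} and Example~\ref{ex:tower}. For $(m,q)=(2,1)$ use Example~\ref{ex:main} below, whose apex is then the lattice point $(2,1,1)$.
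\end{proof}

For the other two theorems we need to understand nearly extremal weights. Put $\psi(t)=t-1-\log t\ge0$.

\begin{Lemma}\label{lem:major}
Let $x_1,\dots,x_d$ be admissible. Let $\eta_1,\dots,\eta_d>0$ have positive remainders $s_j$, and suppose that for each $j$ either $s_j\le r_j$ or $\eta_1\cdots\eta_j=Qs_j$. Then:
\begin{enumerate}
\item[(a)] $s_j\le r_j$ for all $j$. In particular $r_j\ge1/u_{j+1}$.
\item[(b)] If $r_d\le x_d$, then $\psi(s_d/r_d)+\sum\psi(\eta_i/x_i)\le\log\bigl(U_d(\eta)/U_d(x)\bigr)$. In particular $f_d\le1$.
\item[(c)] If $r_d\le x_d$ and $j<d$, then $U_d(x)\le(U_j(\eta)+1/s_j+1)^{2^{d-j}}$. In particular $f_d\le(f_j+2/u_{j+1})^{2^{d-j}}$.
\item[(d)] If $r_d\le2x_d$, then $U_d(x)\le e^2u_{d+1}/r_d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $s_i\le r_i$ for all $i<j$, then summation by parts gives
$$\sum_{i\le j}\Bigl(\log\frac{\eta_i}{x_i}+\psi\Bigl(\frac{\eta_i}{x_i}\Bigr)\Bigr)=\sum_{i\le j}\frac{\eta_i-x_i}{x_i}\le\frac{r_j-s_j}{x_j}.$$
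So $s_j>r_j$ would imply $\eta_1\cdots\eta_j<x_1\cdots x_j\le Qr_j<Qs_j$. This proves (a). The case $j=d$ gives (b), and with $\eta=\xi$ it gives (d).

For (c), replace $\eta_{j+1},\dots,\eta_d$ by the terms for which $\eta_1\cdots\eta_i=Qs_i$ for all $i>j$. Then $1/s_{j+1}=U_j(\eta)+1/s_j$, and $1/s_{i+1}=s_i^{-2}+s_i^{-1}$ for $i>j$, and $U_d(\eta)=s_d^{-2}$. Now apply (b). The last assertion of (c) is the case $\eta=x$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:real}, $Q_0$ is a sufficiently large absolute constant. The constants implied by $O(\cdot)$ are always absolute.

\begin{Lemma}\label{lem:near}
Let $Q\ge Q_0$, and let $x_1,\dots,x_d$ be admissible with $r_d\le2x_d$ and $U_d\ge Q^{2^{d+1}}$. Then $r_d\le2x_d/Q$ and $x_1\ge(Q-4)r_1$.
\end{Lemma}

\begin{proof}
We have $U_1=Q^3(\rho+2+1/\rho)$ with $\rho=x_1/r_1$, which settles $d=1$. Let $d\ge2$. If $r_d>x_d/Q$, then $1/r_d\le(Q+1)u_d$, and Lemma~\ref{lem:major}(d) gives
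$$U_d\le e^2(Q+1)^{1+3\cdot2^{d-1}}<Q^{2^{d+1}}.$$
So $r_d\le x_d/Q$. Apply Lemma~\ref{lem:major}(c) with $j=1$ and $\eta_1=\max(x_1,\frac1{2Q})$, continued as in its proof. For $\rho=\eta_1/s_1\ge1$ we get $Q^4\le Q^3(\rho+3)+Q(\rho+1)+1$. Hence $\rho>Q-4$ and $\eta_1=x_1$.
\end{proof}

The next lemma is a stability statement in the spirit of Haj\'os' theorem on lattice tilings by cubes. Its constants do not depend on the dimension.

\begin{Lemma}\label{lem:slice}
There is an absolute constant $C_0\ge5$ with the following property. Let $Q\ge Q_0$, and let $T$ be a free $Q$-simplex of dimension $d\ge2$ with $D\ge1-8/Q$ and $x_1\ge(Q-4)r_1$. Then there is a homomorphism $t\colon\Lambda\to\bZ$ with $t(v_1)=-1$ and $t\le1+C_0/Q^2$ on $T$. Moreover, put $\pi(p)=p+t(p)v_1$, $B=Q+1+C_0/Q$ and $Q'=Q\fl B$. Then
$$T'=\conv\bigl(\pi(v_2)/Q',\dots,\pi(v_d)/Q',\pi(A)/B\bigr)$$
is a free $Q'$-simplex in $\ker t$.
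\end{Lemma}

\begin{proof}
Put $w_i=Qx_i$, $\|p\|=\max|y_i(p)|$ and $\gamma=(1-w_1)/x_1\le1+5/Q$.

\emph{Step 1.} By \eqref{eq:free}, no lattice point has $20/Q\le y_1<1$ and $-17<y_i<1$ for all $i\ge2$. Fact~\ref{fact:cube} gives a lattice point $p_0$ with $-10/Q<y_1<1$ and $-9<y_i<-7$ for $i\ge2$. So $y_1(p_0)=O(1/Q)$. Considering $p_0\pm p$, we see that a lattice point $p$ with $|y_1|\le2/3$ and $\|p\|\le8$ has $y_1(p)=O(1/Q)$.

There is also a lattice point with $0<y_1<1+10/Q$ and $|y_i|<1$ for $i\ge2$, and it must have $y_1\ge1$. Subtracting its multiples, we find that $y_1(p)$ is within $O(1/Q)$ of an integer $t(p)$ for every $p\in\Lambda$ with $\|p\|<4$.

The open cubes of side $4$ centered at the lattice points cover $\Lambda_\bR$, and $t(p-p')$ is a \v Cech cocycle for this cover. Since $H^1(\bR^d,\bZ)=0$, it equals $n_p-n_{p'}$ for integers $n_p$, unique up to a common constant. By this uniqueness, $p\mapsto n_p-n_0$ is a homomorphism. It extends $t$.

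Suppose that the linear form $t-y_1$ attains its norm at the unit vector $e$. Its value at a lattice point within distance $1$ of $2e$ is at least that norm, so the norm is $O(1/Q)$. Thus
$$t=\sum c_iy_i,\qquad c_1=1+O(1/Q),\qquad \nu:=\sum_{i\ge2}|c_i|=O(1/Q).$$
In particular $t(A)=1+O(1/Q)$. Also $t(v_i/Q)=t(A)-c_i/w_i$, so $t(v_1/Q)=O(1/Q)$.

\emph{Step 2.} Let $b$ be a real point with $t(b)\in\bZ$. Fact~\ref{fact:cube} with $\lambda=1/5$ gives a lattice point $p$ with $|t(p-b)|<1$, and therefore with
\begin{equation}\label{eq:layer}
t(p)=t(b),\qquad |y_i(p-b)|<1\ \ (i\ge2),\qquad |y_1(p-b)|\le2\nu.
\end{equation}
Let $T^\circ$ be the set of points whose barycentric coordinates are at least $3\nu+Q^{-2}$ at $v_1/Q$, at least $w_i$ at $v_i/Q$ for $i\ge2$, and at least $2\nu+1-w_1$ at $A$. If $b\in T^\circ$, then $p$ is interior to $T$. So $t\ne\pm1$ on $T^\circ$.

We have $T^\circ=(1-\alpha)T+b_0$, where $\alpha=O(1/Q)$ is the sum of these lower bounds and $b_0$ is the corresponding combination of the vertices. By Step~1, $t(b_0)=\alpha+O(\nu+Q^{-2})$. One vertex of $T^\circ$ has $t=O(1/Q)$, so $|t|<1$ on $T^\circ$. Therefore
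$$\min_Tt\ge-2,\qquad M:=\max_Tt\le1+O(\nu+Q^{-2}).$$

\emph{Step 3.} The relation among the vertices gives
\begin{equation}\label{eq:rel}
\sum_{i\ge2}w_i\bigl(M-t(v_i/Q)\bigr)+\sigma\bigl(M-t(A)\bigr)=x_1\bigl(M\gamma+t(v_1)\bigr).
\end{equation}
Hence the integer $t(v_1)$ is at least $-1$. On $\{t=0\}$ we have $Q\bar y=\sum_{i\ge2}h_iy_i$, where $h_i=w_i-w_1c_i/c_1$ and $\sum h_i=-\sigma-x_1t(v_1)/c_1$.

Suppose that $t(v_1)\ge0$. Choose $b$ with $t(b)=0$ such that, for $i\ge2$, $y_i(b)=-2$ if $h_i\ge0$ and $y_i(b)=-4$ otherwise. The point $p$ of \eqref{eq:layer} is nonzero, has all $y_i<1$, and has $Q\bar y\ge-3\sum h_i\ge0$. This contradicts \eqref{eq:free}.

So $t(v_1)=-1$, and both sides of \eqref{eq:rel} are $O(Q^{-2})$. It follows that $\nu=\sum_{i\ge2}w_i|t(A)-t(v_i/Q)|=O(Q^{-2})$, and so $M\le1+C_0/Q^2$.

Finally, $v_1\in QT$ and $-v_1\in\gamma T$. So for $p\in T$ we have $\pi(p)\in(1+Qt(p))T$ if $t(p)\ge0$, and $\pi(p)\in5T$ otherwise. The integers $1+t(v_i)$ are at most $\fl B$. Hence $T'\subset T$. The only linear relation among the projected vertices is $\sum_{i\ge2}x_i\pi(v_i)+\sigma\pi(A)=0$, so $T'$ is a $Q'$-simplex.
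\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The first inequality in (1) is Example~\ref{ex:tower}. Let $Q\ge Q_0$, and define
$$R_1=Q,\quad B_j=R_j+1+C_0/R_j,\quad R_{j+1}=R_j\fl{B_j},\quad G_d=QB_1\cdots B_d.$$
Since $R_{j+1}\ge R_j^2$, we have $Q^{2^d}\le R_{d+1}\le G_d\le(1+2/Q)R_{d+1}$.

We claim that $U_d\le G_d^2$ for every admissible sequence with $r_d\le2x_d$. For $d=1$ this follows from $1/2\le x_1/r_1\le Q$. Suppose that $d\ge2$ and $U_d>G_d^2$. Then Lemma~\ref{lem:near} applies. By induction $U_{d-1}\le G_{d-1}^2\le(1+2/Q)G_d$, so \eqref{eq:U} gives $D_d\ge(1+2/Q)^{-4}\ge1-8/Q$.

Apply Lemma~\ref{lem:slice} to the associated simplex. The weights of $T'$ are $\lambda x_2,\dots,\lambda x_d$, and $\sigma'=\lambda B\sigma$, where
$$\lambda^{-1}=Q'\sum_{i\ge2}x_i+B\sigma\ge Q\sum_{i\ge2}x_i(1+t(v_i))+\sigma(1+Qt(A))=1.$$
The last remainder $\sigma'/Q'$ is at most $2\lambda x_d$. By induction, the quantity $U'$ of the new sequence is at most $(Q'B_2\cdots B_d)^2$. As $U_d=Q^2/(\sigma x_1\cdots x_d)$ and $1/x_1\le B$, we get $U_d\le(QB/Q')^2U'\le G_d^2$. This proves the claim.

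Next we show that every free fibered simplex satisfies
\begin{equation}\label{eq:upper}
1/\delta(T)\le2R_mG_{m-1}.
\end{equation}
For $m=1$ this is \eqref{eq:Mink}. Suppose that it fails for some $m\ge2$. Then \eqref{eq:Mink} and the claim give $D\ge R_m/G_{m-1}\ge1-2/Q$ and $U_{m-1}\ge Q^{2^m}$. Lemmas~\ref{lem:near} and~\ref{lem:slice} yield a free fibered $T'$ with $\delta(T')=(QB/Q')\delta(T)$. It violates \eqref{eq:upper} in lower dimension, a contradiction.

Let $\tilde Q_j$ be the sequence $Q_j$ started at $Q+C_0/Q$. By induction $\tilde Q_j\ge(1+C_0/Q^2)R_j$. Thus $\tilde Q_j+1\ge B_j$ and $\fl{\tilde Q_m}\ge R_m$, and (1) follows for $Q\ge Q_0$. For $Q<Q_0$ it follows from Theorem~\ref{thm:lc} with $q=\lceil Q\rceil+1$ and the monotonicity of $\Psi_m$, if we take $C=\max(C_0,2Q_0)$.

Under the hypothesis of (2) we have $R_j=Q_j$ for all $j$, so the right side of \eqref{eq:upper} is $(1+O(Q^{-2}))\Psi_m(Q)$. By induction on $j$, the interval $[n,n+1)$ is a union of intervals on each of which $Q_j$ runs linearly from one integer to the next. So $\{Q_j\}$ is uniformly distributed, and for $n\ge2$ the exceptional set has measure at most $C\sum_jn^{-2^{j-1}}=O(1/n)$.

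Under the hypothesis of (3) we have $R_2=Q_2=Q^2(1+(1-\{Q\})\eps)$. Both bounds for $1/\dlc_m(\eps)$ are then $2Q(Q+1)Q_2^{2^{m-1}-1}(1+O_m(\eps^2))$, which gives (3).
\end{proof}

We turn to Theorem~\ref{thm:main}, so from now on $Q=q$ is an integer. For $q=1$ the relevant densities $D_d$ are close to $1/2$, and we need another way of slicing.

\begin{Lemma}\label{lem:key}
Let $x_1,\dots,x_d$ be strictly admissible, with $d\ge2$, $r_d\le2x_d$, and $u_d$ larger than a suitable absolute constant. If $q=1$, assume $f_d\ge1/2$ and put $\kappa=2$. If $q\ge2$, assume $f_d\ge(q/(q+1))^{3/2}$ and put $\kappa=1$. Then $x_i<\xi_i$ for $i\le\kappa$, and $x_{\kappa+1},\dots,x_d$ is strictly admissible for $Q=u_{\kappa+1}$.
\end{Lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $u_d\to\infty$. We may assume that either $q$ is constant and $d\to\infty$ (Case~A), or $q\to\infty$ (Case~B). The symbol $o(\cdot)$ refers to this sequence. Note that $f_d\ge1/2$ in both cases.

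\emph{Step 1.} Lemma~\ref{lem:major}(d) gives $r_d\le15/u_{d+1}$, so $r_d\le x_d$ by (a). By (b), the ratios $x_j/\xi_j$ are bounded above and below. Hence $r_j=O(1/u_{j+1})$ and $r_j/x_j=O(1/u_j)$. For indices with $u_j\to\infty$, parts (b), (c) and \eqref{eq:U} now give
\begin{equation}\label{eq:dens}
D_j\ge(1-o(1))f_j,\qquad\text{and}\qquad f_j\ge2^{-1/2}-o(1)\quad\text{if }j<d.
\end{equation}
In Case~A, part (c) gives $f_j=1-O(2^{-d/2})$ for $j=\fl{d/2}$. By (b), $x_i/\xi_i=1+O(2^{-d/4})$ for $i\le d/2$.

Taking $z=e_1$ shows that $x_1<\xi_1$. If $q=1$, then $x_1\ge1/3$, and $z=e_1+e_2$ shows that $x_2<\xi_2$. Put
$$\Delta=\sum_{i\le\kappa}(\xi_i-x_i),\qquad \theta=\max_{i\le\kappa}\frac{\xi_i}{x_i}-1,\qquad r_j'=r_j-\Delta.$$
Then $\theta=o(1)$ and $\theta x_\kappa\le\Delta\le\theta/q$. The $r_j'$ are the remainders of $x_{\kappa+1},x_{\kappa+2},\dots$ for $Q=u_{\kappa+1}$.

\emph{Step 2.} Given integers $z_{\kappa+1},\dots,z_d$ with sum $l\ge1$, \emph{complete} them by setting $z_i=u_{\kappa+1}\xi_il\in\bZ$ for $i\le\kappa$. Then $q|z|=u_{\kappa+1}l$, and $y_i(z)\le\theta q|z|$ for $i\le\kappa$.

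Suppose that $z_i=0$ for $i>j$ and $y_i(z)\le1$ for $\kappa<i\le j$. Summing with weights $x_i$ gives $r_j'q|z|<1/u_{\kappa+1}$. If $r_j'\ge\theta/u_{\kappa+1}$, it follows that all $y_i(z)\le1$, which is impossible. Since $u_\kappa\ge2$, we have $\theta/u_{\kappa+1}\le(\frac12+o(1))\Delta$. Thus
\begin{equation}\label{eq:S}
r_j'\ge(\tfrac12-o(1))r_j\ \Longrightarrow\ x_{\kappa+1},\dots,x_j\text{ is strictly admissible for }u_{\kappa+1}.
\end{equation}

\emph{Step 3.} In Case~B put $K=1$. In Case~A let $K\to\infty$ so slowly that any given function of $K$, multiplied by $2^{-d/4}$, is $o(1/d)$; only finitely many such functions occur below. Put $R=1/r_K'=(1+o(1))u_{K+1}$. We claim that there are $\eta=o(1/d)$ and $\omega=o(1)$ such that, for integers $z_{K+1},\dots,z_d$ with sum $l\ge1$,
\begin{equation}\label{eq:trunc}
\theta Rl\le1-\omega\ \Longrightarrow\ \max_{i>K}\,(z_i/x_i-Rl)\ge1-\eta.
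\end{equation}
In Case~B it suffices to complete $z$.

In Case~A, let $z_{\kappa+1},\dots,z_K$ vary and complete each choice. The vector $(y_{\kappa+1},\dots,y_K)$ runs over a translate of the lattice with matrix $(\delta_{ij}/x_i-u_{\kappa+1})$. For $x=\xi$ this matrix is integral and has determinant $1$. By Step~1 we can therefore arrange $-\eta/R<y_i<1$ for $\kappa<i\le K$. Since $\sum_{\kappa<i\le K}x_iy_i=q|z|/R-l$, we get $Rl-\eta\le q|z|\le Rl+R$. With $\omega=2\theta R$ we then have $y_i<1$ for all $i\le K$, and \eqref{eq:trunc} follows from admissibility.

\emph{Step 4.} Put $c=2\theta/R=o(\Delta)$ and $\Pi_j=x_{K+1}\cdots x_j/R=(1+o(1))D_jr_j$. Suppose that $r_j'\ge c$. The forms $z_i/x_i-Rl$ on $\bZ^{j-K}$ have determinant $r_j'/\Pi_j$. They cannot all be less than $1-\eta$ in absolute value at a nonzero point. Indeed, $l=0$ would force $z=0$, and for $l\ge1$ summing would give $\theta Rl<1/2$, contrary to \eqref{eq:trunc}. By Minkowski's theorem and \eqref{eq:dens},
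\begin{equation}\label{eq:M2}
r_j'\ge c\ \Longrightarrow\ r_j'\ge(1-o(1))\Pi_j\ge(\tfrac12-o(1))r_j\qquad(j\ge K).
\end{equation}
In view of \eqref{eq:S}, our counterexamples have $r_d'<c$. Let $j>K$ be the first index with $r_j'<c$, and write $r'=r'_{j-1}\ge c$. In Case~A we have $j>K+1$, because $1/u_{j+1}\le r_j<\Delta+c$.

By \eqref{eq:dens}, the cube packing just found for the index $j-1$ has density greater than $1/2$. So for any integer $p\ge1$ and real $s\ge0$, Fact~\ref{fact:cube} gives $z_{K+1},\dots,z_j$ with $z_j=p$ and $-s-2<z_i/x_i-Rl<-s$ for $K<i<j$. Put $W=Rl$ and $S=\sum_{K<i<j}x_i\le1/R$. Summing, and using \eqref{eq:trunc}, we find
\begin{equation}\label{eq:W}
p-(s+2)S\le Wr'\le p-sS,\qquad 0<\theta W\le1-\omega\ \Longrightarrow\ x_j<p/W.
\end{equation}

\emph{Step 5.} Suppose that $\theta\le(1-\omega)r'$. Take $s=0$ and $p=\fl{(1-\omega)r'/\theta}\ge r'/(3\theta)$ in \eqref{eq:W}. This gives $x_j\le r'+5c$. So $r_j\ge\Delta-5c$, and hence $c=o(r_j)$.

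On the other hand, \eqref{eq:trunc} remains true if $x_j$ is decreased to $r'-c$, which is $(1-o(1))x_j$. This makes the remainder equal to $c$. The argument of Step~4 then gives $c\ge(1-o(1))\Pi_j\ge(\frac12-o(1))r_j$, a contradiction.

So $\theta>(1-\omega)r'$. We claim that $\theta\ge(1-o(1))r_{j-1}$, and to prove it we may assume $\theta\le r_{j-1}$. In Case~B the claim follows from $\Delta\le\theta/q=o(r_{j-1})$. In Case~A, take $p=1$ and $1-sS=(1-\omega)r'/\theta$ in \eqref{eq:W}. Since $\theta=O(r')$ by \eqref{eq:M2}, we get $\theta W=1-o(1)$ and $x_j\le(1+o(1))\theta$. The claim follows because $x_j=(1-o(1))r_{j-1}$.

Consequently $\Delta/r_{j-1}\ge(1-o(1))\xi_\kappa$. By \eqref{eq:M2}, \eqref{eq:S} and Lemma~\ref{lem:major}(b), the possibly empty sequence $x_{\kappa+1},\dots,x_{j-1}$ has $f\le1$. Also $\theta\le\Delta/x_\kappa=o(\Delta/r_{j-1})$. Therefore
$$f_{j-1}\le(1+\theta)^\kappa\,r'/r_{j-1}\le1-(1-o(1))\xi_\kappa.$$
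Lemma~\ref{lem:major}(c) now gives $f_d\le(1-(1-o(1))\xi_\kappa)^2$. Here $\xi_\kappa=1/3$ if $q=1$, and $\xi_\kappa=1/(q+1)$ otherwise. This contradicts the assumption on $f_d$.
\end{proof}

For the rest of this section we use the notation of Theorem~\ref{thm:main}, and put $d=m-1$ and $N=P-1$. Then
$$a_d=u_d,\qquad \sum a_j=u/q-1=2u-P,\qquad F\ge\sum(1-\xi_j)>d-1.$$
As $(m,q)$ leaves every finite set, $u_d\to\infty$, and every fixed power of $d$ is $o(u_d)$. The symbol $o(\cdot)$ now refers to this limit. In the next two propositions, $u_d$ is sufficiently large, and $T$ is a free strict fibered $q$-simplex with
$$\delta:=\delta(T)\le(P-F)/(uP^2).$$

\begin{Proposition}\label{prop:base}
The vectors $v_1,\dots,v_m$ form a basis of $\ker k$. The weights are $x_j=\xi_jN/P$ for $j\le d$, and $x_m=x_{m+1}=1/P$.
\end{Proposition}

\begin{proof}
We have $1/\delta\ge u(P+F)>u(N+m-1)>u^2$. By \eqref{eq:Mink}, $f_d>g/2$. Lemma~\ref{lem:major} then gives $r_d\le15/u$ and $f_d\le1$, so $g=1$. Hence $x_i=n_i/(qh)$ with positive integers $n_i$, where $n_{m+1}=1$ and $h=\sum n_i$. Put $b=n_m+1\ge2$. Then $r_d=b/(qh)$, and \eqref{eq:Mink} gives
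$$f_d>(2-1/q)(b-1)/b\ge1-1/(qb).$$

We show that $x_j<\xi_j$ for all $j\le d$ by applying Lemma~\ref{lem:key} repeatedly. It applies to $x_1,\dots,x_d$. Suppose that $i>1$, that $x_j<\xi_j$ for $j<i$, and that $x_i,\dots,x_d$ is strictly admissible for $u_i$. If $i=d$, this already says that $x_d<\xi_d$. Let $i<d$. By integrality, $\xi_j-x_j\ge\xi_j/(qh)$ for $j<i$. So the last remainder $r'$ of $x_i,\dots,x_d$ is at most $r_d(b-1/q+1/u_i)/b$. The value of $f$ for this sequence is
$$f_d\,\frac{r_d}{r'}\prod_{j<i}\frac{x_j}{\xi_j}\ge\frac{b-1/q}{b-1/q+1/u_i}\Bigl(1-\frac{15u_i}u\Bigr)\ge\Bigl(\frac{u_i}{u_i+1}\Bigr)^{3/2},$$
since $u>u_du_i^2$. Thus Lemma~\ref{lem:key} applies again.

Put $E=qh-1$. By integrality $n_j\le E\xi_j$ for $j\le d$. Also
$$\sum_{j\le d}(E\xi_j-n_j)=n/u,\qquad\text{where }n=(b-1/q)u-E.$$
So $n$ is a nonnegative integer, and $\prod_{j\le d}n_j/(E\xi_j)\ge1-n/(Eu_d)$. From $r_d\le15/u$ we get $E\ge bu/30$. Now \eqref{eq:Mink} yields
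$$N+m-1<\frac{q(E+1)^m}{u\,n_1\cdots n_m}\le\frac{(1+1/E)^mE}{(b-1)\bigl(1-\frac n{Eu_d}\bigr)}=\frac{(b-1/q)u+m-(1-o(1))n+o(1)}{b-1}.$$
If $b\ge3$, the right side is at most $N-(1-1/q)u/2+m/2+o(1)$, which is too small. So $b=2$, and then $n\le1$. If $n=1$, then $E=N-1$ and $E\xi_1-n_1\ge1-\xi_1>1/u$, because $N\xi_1$ is an integer. Hence $n=0$, which is the assertion.
\end{proof}

\begin{Proposition}\label{prop:apex}
One has $\delta=(P-F)/(uP^2)$.
\end{Proposition}

\begin{proof}
Write $y=y_m$ and $s=y_{m+1}$. By Proposition~\ref{prop:base}, the identity $\bar y=\delta k$ reads
\begin{equation}\label{eq:I}
N\sum_{j\le d}a_jy_j+u(y+s)=uP\delta k.
\end{equation}
Let $\Lambda_0=\bZ v_1+\dots+\bZ v_d$. At the point $-\sum z_jv_j$ of $\Lambda_0$ we have $y=s=-q|z|$ and
$$Ny_j+s=Pt_j,\qquad\text{where }t_j=(u_j+1)z_j-q|z|.$$
The map $(t_1,\dots,t_d)\colon\Lambda_0\to\bZ^d$ is an isomorphism, since its determinant is $(1-q\sum\xi_j)/\prod\xi_j=1$.

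\emph{Step 1: a complement to $\Lambda_0$.} Put
$$M=\max(y,s),\qquad Y_j=(Ny_j+M)/P,\qquad G=u\delta|k|+u|y-s|/P.$$
By \eqref{eq:I}, $M+\sum a_jY_j=G$ when $k\ge0$. The function $G$ is a norm on $\Lambda/\Lambda_0\cong\bZ^2$. Since $y-s$ maps $\ker k$ onto $P\bZ$, its unit ball has area $2/(u^2\delta)$, which lies between $2$ and $4$. Adding an element of $\Lambda_0$ changes $(Y_j)$ by an arbitrary integral vector.

Let $\omega=a_d/P$, and let $p\in\Lambda$ have $k(p)>0$. We claim that
\begin{equation}\label{eq:B}
Y_j'\equiv Y_j(p)\bmod1\text{ and }Y_j'<1-\omega\text{ for all }j\ \Longrightarrow\ \sum a_jY_j'\le G(p)-1.
\end{equation}
Otherwise move $p$ so that $Y_j=Y'_j$; then $M<1$. Lowering $Y_d$ by $1$ raises $M$ by $a_d$, so we can reach $1-a_d\le M<1$. At that point all $y_j<1$, contrary to \eqref{eq:free}.

Let $\langle\cdot\rangle$ be the distance to $\bZ$. Taking $Y_j'\in[-\omega,1-\omega)$ gives $\sum a_j\langle Y_j\rangle\le G+2a_d$. Suppose that $G=G(p)\le a_d/30$, and apply this to $np$ for $1\le n\le a_d/G$. For $j<d$ we get $\langle nY_j\rangle\le3a_d/a_j<1/4$, so $\langle nY_j\rangle=n\langle Y_j\rangle$. Thus $\sum_{j<d}a_j\langle Y_j\rangle\le6G$.

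Next, $\langle nY_d\rangle<1/4$ for $n\le a_d/(30G)$, since otherwise \eqref{eq:B} would give $a_d/4-6nG\le nG$. So $a_d\langle Y_d\rangle\le15G$. We conclude that
$$\sum a_j\langle Y_j(p)\rangle=O(G(p))\qquad\text{for all }p\in\Lambda\text{ with }k(p)>0.$$

By \eqref{eq:B} it follows that $G(p)$ is bounded below by a positive constant. Nonzero classes with $k=0$ have $G\ge u$. Hence $\Lambda/\Lambda_0$ has a basis with $G=O(1)$ and $k>0$. Lift it so that $|Y_j|\le1/2$, and let $\Gamma$ be the lattice generated by the two lifts. Then $\Lambda=\Lambda_0\oplus\Gamma$, and
\begin{equation}\label{eq:Gamma}
|y|+|s|+\sum a_j|y_j|=O(G)\quad\text{on }\Gamma_\bR.
\end{equation}

\emph{Step 2: coordinates.} Extend $t_j$ by zero on $\Gamma$, and put $\tau=\sum a_jt_j$. The form $Ny_j+s-Pt_j$ vanishes on $\Lambda_0$, so it is a combination of $y-s$ and $k$. Thus
\begin{equation}\label{eq:II}
Ny_j=Pt_j-\mu_jy-(1-\mu_j)s-b_jk.
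\end{equation}
Evaluating at $v_m$ gives $\mu_j=q-t_j(v_m)\in\bZ$, and \eqref{eq:Gamma} gives $\sum a_j|\mu_j|=O(P)$. Substituting in \eqref{eq:I}, we get
\begin{equation}\label{eq:III}
P\tau+L_1y+L_2s=(1+\zeta)k,
\end{equation}
where
$$L_1=u-\sum a_j\mu_j,\qquad L_2=P-L_1,\qquad 1+\zeta=uP\delta+\sum a_jb_j.$$
We must prove that
\begin{equation}\label{eq:goal}
\sum a_jb_j\le\zeta+F/P.
\end{equation}

The forms $y,s$ have determinant $\pm(1+\zeta)$ on $\Gamma$. By \eqref{eq:Gamma} and \eqref{eq:free}, a nonzero point of $\Gamma$ with $k\ge0$ and $G=O(1)$ has $M\ge1$. For a small constant $c>0$, Minkowski's theorem gives such a point with $|y-s|\le c$ and $k\le P/c$. At this point $M=(1+\zeta)k/P+O(c)$, so $1+\zeta\ge c/2$. Therefore $G=O(|y|+|s|)$ on $\Gamma$, and $\Gamma$ has no nonzero point with $|y|,|s|<1$. Since $uP\delta\le1$, we obtain
\begin{equation}\label{eq:zeta}
0\le\zeta\le\sum a_jb_j.
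\end{equation}

\emph{Step 3: rough bounds.} Fix $j$. Choose $p\in\Gamma$ with $k>0$, $y-s=O(1)$ and $G=c'a_j+O(1)$, for a small constant $c'>0$. Then $|Y_j(p)|\le1/4$. If $Y_j(p)<-\omega$, we contradict \eqref{eq:B} by taking $Y_j'=Y_j+1$ and $|Y_i'|\le1/2$ for $i\ne j$. So $Y_j(p)\ge-\omega$, and \eqref{eq:II} gives $b_jk\le a_d+O(1+|\mu_j|)=O(a_d)$. Here $k$ is of order $Pa_j$, so $a_jb_j\le O(1/a_d)$. By \eqref{eq:zeta}, $\zeta$ and all $|a_jb_j|$ are at most some $\eta=O(d/a_d)$.

By Fact~\ref{fact:cube}, each coset of $\Gamma$ now has a point in every open square of side $2$ in the $(y,s)$-plane. Consider the coset with $t_j=1$ and $t_i=-\fl{4\eta a_j/a_i}$ for $i\ne j$, and a point in it with $-\sqrt{a_d}\le y,s<1$. By \eqref{eq:III}, $k=(1+o(1))Pa_j$. By \eqref{eq:II}, $y_i\le t_i+2\eta a_j/a_i+o(1)<1$ for $i\ne j$. So $y_j\ge1$, which means
\begin{equation}\label{eq:IV}
b_jk\le\mu_j(1-y)+(1-\mu_j)(1-s).
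\end{equation}
If $\mu_j\in\{0,1\}$, take $|y|,|s|<1$ to get $Pa_jb_j\le3$. If $\mu_j\ge2$, take $|y|<1$ and $s<2-\sqrt{a_d}$ to get $Pa_jb_j\le-\sqrt{a_d}/3$. The case $\mu_j\le-1$ is symmetric. In view of \eqref{eq:zeta}, the last two cases cannot occur. So for all $j$,
$$\mu_j\in\{0,1\},\qquad |a_jb_j|\le3d/P,\qquad\zeta\le3d/P.$$
It follows that each of $L_1,L_2$ either equals $1$ or exceeds $a_d$.

For a nonempty set $I\subset\{1,\dots,d\}$, let $\Gamma_I$ be the coset on which $t_i=1$ for $i\in I$ and $t_i=0$ otherwise. At a point of $\Gamma_I$ with $|y|,|s|<1$ we have $0<k=O(P^2)$, and hence $y_i=o(1)$ for $i\notin I$. So \emph{at every such point, \eqref{eq:IV} holds for some $j\in I$.}

\emph{Step 4: choosing the point.} We claim that every coset of $\Gamma$ contains a point with
\begin{equation}\label{eq:point}
-\min(3P\zeta,1/50)\le y,s<1
\end{equation}
at which a prescribed one of the coordinates $y,s$ is at least $-2P\zeta/a_d$.

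Identify $\Gamma$ with its image in the $(y,s)$-plane. Let $p_1$ be a nonzero point with $|s|<1$ and minimal $|y|=1+\zeta_1$. Let $p_2$ be a nonzero point with $|y|<1+\zeta_1$ and minimal $|s|=1+\zeta_2$. Then $\zeta_1,\zeta_2\ge0$, and $(1+\zeta_1)(1+\zeta_2)\le1+\zeta$ by Minkowski's theorem. Up to sign,
$$p_1=(1+\zeta_1,-\alpha),\qquad p_2=(\beta,1+\zeta_2).$$
Their determinant lies strictly between $0$ and $2(1+\zeta)$. So they form a basis, and $0\le\alpha\beta\le\zeta$. Interchanging $y$ and $s$ if necessary, we may assume $\alpha,\beta\ge0$.

The $\Gamma$-translates of a $(1+\zeta_1)\times(1+\zeta_2)$ rectangle cover the plane except for holes of size $\beta\times\alpha$. Therefore a half-open rectangle of either of the sizes
$$(1+\zeta_1+\beta)\times(1+\zeta_2),\qquad(1+\zeta_1)\times(1+\zeta_2+\alpha)$$
meets every translate of $\Gamma$. Place these rectangles with upper right corner at $(1,1)$. If $\min(\alpha,\beta)\le100\zeta$, one of them proves the claim.

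Otherwise $0<\alpha,\beta<1/100$. Applying \eqref{eq:free} to $-p_1$ gives $k(p_1)\ge1$. By \eqref{eq:III},
$$(1+\zeta)k(p_1)=L_1(1+\zeta_1)-L_2\alpha,\qquad(1+\zeta)k(p_2)=L_1\beta+L_2(1+\zeta_2).$$
The first equation gives $k(p_1)\le L_1-1$. So $L_1>a_d$ and $P\alpha\ge1-P\zeta$. Multiplying by $\beta$, we get $\beta\le2P\zeta$. Thus the first rectangle works if the prescribed coordinate is $s$.

Suppose that it is $y$. If $k(p_2)\le L_2$, then $\beta\le P\zeta/a_d$, and the first rectangle works again. If $k(p_2)>L_2$, then $L_1\beta\ge1$, so $\alpha\le P\zeta$, and the second rectangle works. This proves the claim.

\emph{Step 5: summation.} For $I$ as above, put
$$a_I=\sum_{i\in I}a_i,\qquad c_j=\sum_{i\in I,\,i\ge j}a_i,\qquad F(I)=\sum_{j\in I}\frac{a_j}{c_j}.$$
Let $j_0=\min I$. Apply Step~4 to $\Gamma_I$, prescribing $y$ if $\mu_{j_0}=1$ and $s$ otherwise. At the resulting point, $(1+\zeta)k\ge P(a_I-3P\zeta)$ by \eqref{eq:III}. By \eqref{eq:IV} and \eqref{eq:point}, there is $j\in I$ such that
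$$Pa_Ib_j\le\begin{cases}1+O(P\zeta/a_d)&\text{if }j=j_0,\\ 1+1/24&\text{if }j\ne j_0.\end{cases}$$
On the other hand, a telescoping sum gives
$$F(I)-F(I\setminus\{j\})-\frac{a_j}{a_I}=\sum_{i\in I,\,i<j}\frac{a_ia_j(a_i-a_j)}{c_i(c_i-a_i)(c_i-a_j)}.$$
This is zero for $j=j_0$. For $j\ne j_0$ its last term is at least $\frac12\cdot\frac12\cdot\frac16=\frac1{24}$, because $a_i\ge c_i/2$, $a_j\ge c_j/2$ and $a_j\le2a_i/3$. In either case
$$Pa_jb_j\le F(I)-F(I\setminus\{j\})+O(P\zeta/a_d).$$
Start with $I=\{1,\dots,d\}$ and remove one index at a time. We get $\sum a_jb_j\le F/P+O(d\zeta/a_d)$. Since $d=o(a_d)$, this proves \eqref{eq:goal}.
\end{proof}

It remains to show that this value occurs.

\begin{Example}\label{ex:main}
Let $m\ge2$ and $q\ge1$ be arbitrary. Put $c_j=a_j+\dots+a_d$, $L=P-u=u-u/q+1$, and
$$\Lambda=\{(t,y,s):\ t\in\bZ^d,\ s\in\bZ,\ y-s/q\in\bZ\},\qquad\tau=\sum a_jt_j.$$
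The form $k=P\tau+uy+Ls=P\tau+u(y-s/q)+(u+1)s$ maps $\Lambda$ onto $\bZ$. Define
$$y_j=\frac1N\Bigl(Pt_j-s-\frac k{Pc_j}\Bigr)\quad(j\le d),\qquad y_m=y,\qquad y_{m+1}=s.$$
Then \eqref{eq:I} holds with $\delta=(P-F)/(uP^2)$. With $\mathbf1=(1,\dots,1)$, put
$$v_j=(q\mathbf1-(u_j+1)e_j,\,q,\,q),\quad v_m=(q\mathbf1,\,q-P,\,q),\quad v_{m+1}=((q-1)\mathbf1,\,q,\,q-P).$$
These points lie in $\Lambda$, since $q$ divides $P=2u-\sum a_j$. They satisfy $k(v_i)=0$ and $y_l(v_i)=q$ for $l\ne i$. So $T=\{k\ge0,\ y_1,\dots,y_{m+1}\le1\}$ is a fibered $q$-simplex with $\delta(T)=\delta$.

We check that $T$ is strict. The images of $v_1,\dots,v_d$ under $t$ form a basis of $\bZ^d$. The group $\{t=0,\ k=0\}$ is generated by $(0,L,-u)$, where $y-s=P$. Hence $v_1,\dots,v_m$ is a basis of $\ker k$. A lattice point of the base with $s=1$ lies in $\frac1q\conv(v_1,\dots,v_m)$, so $q=1$ and the point is a vertex. A lattice point of the base with $s\le0$ has all $t_j\le0$ and $-P\tau=uy+Ls\le u<P$. So it is a nonnegative multiple of $(0,L,-u)$. As $y\le1$, either it is $0$, or $q=1$ and it is $v_{m+1}$.

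Finally, suppose that a lattice point has $k>0$ and all $y_i<1$. Then either $s=0$ and $y\le0$, or $s\le-1$ and $y\le1-1/q$. In both cases $0<k\le P\tau$, and therefore
$$t_i-1<(\tau/c_i-1)/P\qquad(i\le d).$$
Let $j$ be the first index with $t_j\ge1$. Then $\tau>c_j$, and
$$0<\tau-c_j\le\sum_{i\ge j}a_i(t_i-1)<d\tau/P\le\tau/2.$$
So $\tau<2c_j$, and $t_i\ge2$ for some $i\ge j$. The latter gives $\tau>Pc_i$. But $Pc_i\ge2c_j$: this is clear for $i=j$, and for $i>j$ it follows from $c_i\ge2$ and $P>c_j$. This contradiction shows that $T$ is free.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduce}, Example~\ref{ex:main} gives the inequality $\le$ for all pairs $(m,q)$. Proposition~\ref{prop:apex} gives equality once $u_{m-1}$ exceeds an absolute constant. This excludes only finitely many pairs.
\end{proof}

\section{Miscellaneous remarks}

If $Z$ is the general fiber, then \eqref{eq:Mink} says that $\mld(Y)\ge\eps^{m+1}/(-K_Z)^m$. This makes explicit the estimate of \cite{AB} for a fixed fiber. For $m=2$, Example~\ref{ex:main} attains this bound, with $\delta=(2q-1)/(q^3(2q+1)^2)$. For $m\ge3$ it does not, so Theorem~\ref{thm:main} is not obtained by inserting a bound for anticanonical degrees into \eqref{eq:Mink}.

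For $q\ge2$, the number $\delta_m(1/q)$ is the limit of $\dlc_m(\eps)$ as $\eps$ decreases to $1/q$. By Theorems~\ref{thm:main} and~\ref{thm:lc}, for all but finitely many pairs with $m\ge2$, the function $\dlc_m$ jumps at $1/q$ by a factor close to $2q/(2q-1)$. The same theorems show that some values of $\eps$ must be excluded in Theorem~\ref{thm:real}(2). Indeed, for $Q<q$ one has $Q_2<q^2$, so $\Psi_m(Q)$ is $o(1/\delta_m(1/q))$ as $m\to\infty$, uniformly in such $Q$.

Three questions are left open. We have not determined the finite set of exceptional pairs in Theorem~\ref{thm:main}. The value in that theorem is approached as $\dim Y\to\infty$, and we do not know the optimum for a fixed $\dim Y$. Finally, when $1/\eps$ is not an integer and $m\ge2$, we have only the estimates of Theorem~\ref{thm:real} and no exact formula.

\end{document}
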